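\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\hh}{\hat{h}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\numberwithin{equation}{section}

\begin{document}

\title[Vector extensions and heights in pencils]{Vector extensions and heights in pencils of abelian varieties}
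\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G50, secondary 11G10, 11J95, 14K15.}

\keywords{Abelian scheme, canonical height, specialization, Thue's method, universal vector extension, zero estimate.}

\begin{abstract}
We study the heights of the parameters at which a varying section $\gamma$ of an abelian scheme over a curve meets a fixed subvariety. This is the abelian analogue of a problem solved for tori by F.~Amoroso, D.~Masser and U.~Zannier. For a geometrically simple non-isotrivial family of dimension $g$ and an arbitrary subvariety we prove the bound $O(\hh(\gamma)^{g/(g+1)})$, with no restriction on the degree of the parameter. This saves a power over B\'ezout's bound. The same holds for the multiples of a section in any family without fixed part. Whether these heights are bounded remains open.
\end{abstract}

\maketitle

\tableofcontents

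\section{Introduction}

Let $A \to U$ be an abelian scheme of relative dimension $g\geq 1$ over a smooth curve over $\Qb$, and let $V \subset A$ be a closed subscheme. A section $\gamma \in A(U)$ that is not contained in $V$ meets it above a finite set
\[ \Sigma(\gamma,V)=\{ t \in U(\Qb) : \gamma(t) \in V \} . \]
We are interested in the heights of the points of $\Sigma(\gamma,V)$ as $\gamma$ runs through the Mordell--Weil group. We assume throughout that $A$ has no fixed part.

When $V$ is the zero section, the specialization theorem of J.~Silverman \cite{silv} says that these heights are bounded. The proof compares the canonical height of $\gamma(t)$ with the canonical height $\hh(\gamma)$ of $\gamma$ over the function field. It rests on the fact that the points of the fiber $V_t$ have small height. This fails as soon as $V_t$ has positive dimension, and for a general $V$ there is no quotient of $A$ in which it can be restored.

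For tori in place of abelian schemes, F.~Amoroso, D.~Masser and U.~Zannier \cite{amz} overcame this difficulty and proved boundedness for arbitrary $V$. For abelian schemes, Silverman's theorem has been generalized in another direction, to intersections of a fixed subvariety with varying subgroup schemes; see T.~Ge \cite{ge} and the references there. But for an arbitrary $V$, say a relatively ample divisor, the only estimate we are aware of is the one of B\'ezout type,
\begin{equation} \label{eq:bezout}
\sum_{t \in \Sigma(\gamma,V)} h(t) \leq c\,(1+\hh(\gamma)) .
\end{equation}
It allows a single parameter to have height of the order of $\hh(\gamma)$.

We show that the height cannot concentrate in this way. If the geometric generic fiber of $A$ is simple, then for all $\lambda \geq 1$ we have
\[ \#\{ t \in \Sigma(\gamma,V) : h(t) \geq \lambda \} \leq c\,(1+\hh(\gamma))\, \lambda^{-1-1/g} , \]
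where \eqref{eq:bezout} gives only $\lambda^{-1}$. In particular every $t \in \Sigma(\gamma,V)$ satisfies
\[ h(t) \leq c\,(1+\hh(\gamma))^{g/(g+1)} . \]
The same estimates hold for the multiples of one section when $A$ is not simple. Both statements follow from Theorem \ref{main}. They fall short of the full analogue of \cite{amz}: we do not prove that the heights are bounded.

As in \cite{amz}, the proof is an instance of Thue's method. It needs a differential equation for $\gamma$ with coefficients that are small compared with $\gamma$. Such an equation exists on the universal vector extension $E$ of $A$, as is familiar from work on the Mordell--Lang conjecture over function fields \cite{buium} \cite{pillay}. We construct a section of a line bundle on $E$ that vanishes to high order along \emph{every} integral curve starting above $V_t$. Its height is small, because the construction does not involve the point $\gamma(t)$. Restricting it to a lift of $\gamma$ gives a rational function with a zero of high order at $t$, and this bounds $h(t)$. A zero estimate in the style of Yu.~Nesterenko \cite{nest} shows that the function does not vanish identically.

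\subsection{Outline of the paper}
Sections \ref{prelims} and \ref{field} contain background and the constructions on $E$. The results are stated in Section \ref{results} and compared with earlier work in Section \ref{connection}. Sections \ref{gauss} to \ref{zero} supply the three steps of the method, which are combined in Section \ref{proofs}. The appendix proves a fact about horizontal subvarieties of $E$ that the zero estimate requires.

\section{Preliminaries} \label{prelims}

Here we fix notation and record the standard results that we use. Varieties are defined over $\Qb \subset \cc$ unless stated otherwise. Let $C$ be a smooth projective connected curve with function field $F$, let $U \subset C$ be dense open, and let $A \to U$ be an abelian scheme of relative dimension $g\geq 1$. Let $L$ be a symmetric relatively ample line bundle on $A$, and let $\hh$ be the associated canonical height on $A(\Fb)$.

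\begin{definition}[Heights]
We write $h$ for the absolute logarithmic Weil height on projective space. We fix a non-constant $x \in F$, of degree $d$, and put $h(t)=h(x(t))$ for $t \in C(\Qb)$. For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends a standard one on $\qq$, and sums over $v$ carry the weights $[K_v:\qq_v]/[K:\qq]$. We put $\epsilon_v=1$ for archimedean $v$, and $\epsilon_v=0$ otherwise.
\end{definition}

\begin{definition}[Fixed part]
We say that $A$ has \emph{no fixed part} if no non-zero abelian subvariety of $A_{\Fb}$ is isogenous to an abelian variety defined over $\Qb$. In that case, for every finite extension $F'/F$ the group $A(F')$ is finitely generated, and $\hh$ is positive definite on $A(F')\otimes \rr$. This is the Lang--N\'eron theorem, see \cite{conrad}. Note that $A(U)=A(F)$.
\end{definition}

\begin{prop} \label{families}
Assume that $U$ is affine.
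\begin{enumerate}[label=(\alph*)]
\item Let $Y \to U$ be projective, and take two finite sets of global sections that generate the same line bundle on $Y$. The two resulting heights of a point above $t$ differ by $O(1+h(t))$.
\item Let $h_L$ be the height given by a finite set of sections generating $L$. On $A_t(\Qb)$ it differs from the canonical height for $L_t$ by $O(1+h(t))$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), each section in either set satisfies a monic homogeneous equation over the $\oo(U)$-algebra generated by the other set. Part (b) is the Silverman--Tate theorem \cite[Theorem A]{silv}.
\end{proof}

\begin{prop}[Absolute Siegel lemma] \label{siegel}
Let $\ell_1,\ldots,\ell_m$ be non-zero linear forms on $\Qb^q$, with $m \leq q/2$. They have a common zero $s \neq 0$ with
\[ h(s) \leq \frac{2}{q}\sum_{i=1}^m h(\ell_i) + \log q + 1 . \]
\end{prop}
\begin{proof}
A subspace $S\subset \Qb^q$ of dimension $q'\geq 1$ contains a non-zero vector of height at most $h(S)/q'+\frac12\log q'+1$, where $h(S)$ is the Schmidt height. This consequence of S.~Zhang's theorem on successive minima is \cite[Lemme 4.7]{dp}. For the space $S$ of common zeros we have $q' \geq q/2$, and $h(S) \leq \sum_i (h(\ell_i)+\frac12\log q)$ by duality and Hadamard's inequality.
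\end{proof}

\begin{prop} \label{degrees}
Let $Y$ be a projective variety, let $W \subset Y$ be an irreducible closed subvariety of dimension $w$, and let $R$ be an ample Cartier divisor on $Y$.
\begin{enumerate}[label=(\alph*)]
\item We have $h^0(W,R) \leq R^w\cdot W+w$.
\item Suppose that $W$ meets the smooth locus of $Y$ and is a component of the zero scheme of a subspace $I \subset H^0(Y,R)$. Let $e$ be the length of that scheme at the generic point of $W$. For every product $\Xi$ of $w$ nef classes we have $e\,(\Xi\cdot W) \leq \Xi\cdot R^{\dim Y-w}$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is the non-negativity of the $\Delta$-genus \cite[Chapter I, \S 4]{fujita}. For (b), take $\dim Y-w$ general elements of $I$. They form a system of parameters in the regular local ring $\oo_{Y,W}$, generating an ideal of colength $e'\geq e$. Intersect their divisors one at a time, and at each step discard the components that do not contain $W$. The result is the cycle $e'W$, and the discarded components have non-negative degree against nef classes.
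\end{proof}

\begin{definition}[Universal vector extension] \label{def:E}
We denote by $p \colon E \to A$ the universal vector extension of $A$. It is a smooth commutative $U$-group scheme of relative dimension $2g$. We use the following facts, for which see \cite{mm} and \cite[\S\S 5--6]{bost}.
\begin{enumerate}[label=(E\arabic*)]
\item The map $p$ is a torsor under the vector group dual to the relative $H^1(A,\oo_A)$, and its class is the tautological one.
\item No proper algebraic subgroup of a geometric fiber $E_t$ maps onto $A_t$.
\item Every vector field on $U$ has a canonical \emph{horizontal} lift to an algebraic vector field on $E$. Over a disc in $U(\cc)$, the isomorphisms
\[ E_t(\cc)\cong H_1(A_t,\cc)/H_1(A_t,\zz) \]
identify $E$ with a constant family of complex Lie groups, and the horizontal lift is the one given by this product structure.
\end{enumerate}
\end{definition}

\section{The vector field attached to a section} \label{field}

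Assume that $A$ has no fixed part. In this section we put coordinates on $E$ and attach a differential equation to each section of $A$.

After shrinking $U$ and replacing $L$ by a power, we may assume the following. The curve $U$ is affine, and $x$ is regular and \'etale on $U$. There are non-zero sections $\theta_0,\ldots,\theta_r$ of $L$ that embed $A$ in $\PP^r_U$, with $\theta_0,\ldots,\theta_g$ algebraically independent over $F$. The module of invariant vertical vector fields on $A$ has a basis $\partial_1,\ldots,\partial_g$. We lift the $\partial_i$ to invariant vertical vector fields on $E$, denoted by the same symbols.

Let $A_l \subset A$ be the affine open set where $\theta_l \neq 0$, and put $E_l=p^{-1}A_l$. The differential of the polarization is an isomorphism, so the cocycles $\partial_i\log(\theta_{l'}/\theta_l)$ for $i=1,\ldots,g$ give a basis of $H^1(A,\oo_A)$. By (E1) we can therefore write $E_l=A_l\times\mathbb{A}^g$, with fiber coordinates $y_{l,1},\ldots,y_{l,g}$ that satisfy
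\begin{equation} \label{eq:glue}
y_{l',i}=y_{l,i}+\partial_i\log(\theta_{l'}/\theta_l) .
\end{equation}
The functions $\partial_i y_{l,j}$ are invariant under the vector subgroup, so they come from $A_l$. Hence $\partial_i$ does not raise the degree in the variables $y$.

\begin{definition}[Covariant derivatives]
For $k \geq 1$ we define operators $\nabla_1,\ldots,\nabla_g$ on sections of $p^*L^k$ by
\[ \nabla_i(f\theta_l^k)=(\partial_i f+k\,y_{l,i}f)\,\theta_l^k . \]
By \eqref{eq:glue} this does not depend on $l$. We write $\nabla^\alpha=\nabla_1^{\alpha_1}\cdots\nabla_g^{\alpha_g}$.
\end{definition}

\begin{definition}[The lift and its vector field] \label{def:lift}
Fix generators $P_1,\ldots,P_\rho$ of $A(U)$. As $U$ is affine, they have lifts $\tilde P_i \in E(U)$. For $\gamma \in A(U)$ put
\[ n=n(\gamma)=2+\hh(\gamma) . \]
As $\hh$ is positive definite, we can write $\gamma=\sum n_iP_i$ with $\sum|n_i|=O(\sqrt n)$. We fix such an expression and put $\tg=\sum n_i\tilde P_i$.

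Let $\dd_0$ be the horizontal lift of $d/dx$. For $z \in E(U)$ let $\dd_z$ be the image of $\dd_0$ under translation by $z$. It lifts $d/dx$ and is tangent to $z(U)$. By (E3) the difference $\dd_z-\dd_0$ is additive in $z$. Hence
\begin{equation} \label{eq:D}
\dd_{\tg}=\dd_0+\sum_{i=1}^{\rho} n_i\,(\dd_{\tilde P_i}-\dd_0) .
\end{equation}
\end{definition}

For $z \in E(\Qb)$ let $h_L(z)$ be the height of the projective point $(\theta_j(z))_j$, and let $h_1(z)$ be the height of the projective point $(\theta_j(z),\nabla_i\theta_j(z))_{i,j}$. Put $h_\infty=h_1-h_L$. The next proposition says that $\tg$ is much smaller in the vector directions than in the abelian ones.

\begin{prop} \label{smallvalues}
Let $t \in U(\Qb)$ be such that $x(t)$ is a root of unity. Then $h_L(\tg(t))=O(n)$ and $h_\infty(\tg(t))=O(\sqrt n)$, uniformly in $t$ and $\gamma$.
\end{prop}
\begin{proof}
We have $h(t)=0$, so the points $P_i(t)$ have bounded height. The first bound follows from Proposition \ref{families}(b) and the fact that the canonical height on $A_t$ is a semipositive quadratic form.

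Let $\bar E \to A$ be the projective completion of the affine bundle $E \to A$, with divisor at infinity $D_\infty$. The sections $\theta_j$ and $\nabla_i\theta_j$ generate $p^*L(D_\infty)$, because $\nabla_i\theta_l=y_{l,i}\theta_l$. Let $\tau$ be translation by one of the $\pm\tilde P_i$. It is affine on the fibers of $p$, so it extends to an automorphism of $\bar E$ preserving $D_\infty$. Thus $h_1\circ\tau+h_L$ and $h_1+h_L\circ\tau$ are both given by generating sections of $\tau^*p^*L\otimes p^*L(D_\infty)$. By Proposition \ref{families}(a) the difference $h_\infty\circ\tau-h_\infty$ is bounded on $E_t(\Qb)$, uniformly in $t$. We reach $\tg(t)$ from the origin by $O(\sqrt n)$ such translations, and the second bound follows.
\end{proof}

\section{Statement of the main results} \label{results}

In this section $A \to U$ is any abelian scheme of relative dimension $g\geq 1$ without fixed part, and $V \subset A$ is any closed subscheme.

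\subsection{The height bound}
The saving over \eqref{eq:bezout} depends on the distance from $\gamma$ to the proper abelian subvarieties. We put
\[ \mu(\gamma)=\inf\{\hh(\gamma+b) : b \in B(\Fb) \text{ for some abelian subvariety } B \subsetneq A_{\Fb}\} . \]
Clearly $0 \leq \mu(\gamma) \leq \hh(\gamma)$, and $\mu(N\gamma)=N^2\mu(\gamma)$ for $N \in \zz$.

\begin{thm} \label{main}
There is a constant $c$ with the following property. Let $\gamma \in A(U)$ be a section not contained in $V$, and let $\Sigma \subset \Sigma(\gamma,V)$ be a subset with $\delta \geq 1$ elements. Then
\[ \sum_{t \in \Sigma} h(t) \leq c\,(1+\hh(\gamma))\left(1+\frac{\mu(\gamma)}{\delta}\right)^{-1/(g+1)} . \]
\end{thm}

\subsection{Simple families}
If $A_{\Fb}$ is simple then $\mu=\hh$, and we obtain a bound for the whole Mordell--Weil group.

\begin{cor} \label{simple}
Assume that $A_{\Fb}$ is simple. There is a constant $c$ such that for all $\gamma \in A(U)$ not contained in $V$ and all $\lambda \geq 1$ we have
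\[ \#\{ t \in \Sigma(\gamma,V) : h(t) \geq \lambda \} \leq c\,(1+\hh(\gamma))\,\lambda^{-1-1/g} . \]
Let $K$ be a number field over which $U$, $x$, $A$, $V$ and all sections of $A$ are defined. Then every $t \in \Sigma(\gamma,V)$ satisfies
\[ h(t) \leq 1+\left(\frac{c\,(1+\hh(\gamma))}{[K(t):K]}\right)^{g/(g+1)} . \]
\end{cor}

\subsection{Multiples of a section}
For cyclic groups no simplicity is needed.

\begin{cor} \label{multiples}
Let $P \in A(U)$. There is a constant $c$ such that for all $N \geq 1$ with $NP$ not contained in $V$ and all $\lambda \geq 1$ we have
\[ \#\{ t \in \Sigma(NP,V) : h(t) \geq \lambda \} \leq c\,N^2\lambda^{-1-1/g} . \]
In particular $h(t)=O(N^{2g/(g+1)})$ for $t \in \Sigma(NP,V)$.
\end{cor}

\begin{example} \label{lattes}
Take two non-isotrivial elliptic curves over $F$, with Weierstrass abscissae $X_1,X_2$ and non-torsion points $P_1,P_2$. Unless the equation
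\[ X_1(NP_1(t))=X_2(NP_2(t)) \]
holds identically, its solutions have height $O(N^{4/3})$. The bound \eqref{eq:bezout} gives $O(N^2)$.
\end{example}

\section{Connection with the work of Amoroso, Masser and Zannier} \label{connection}

Nothing in this section is needed for the proofs. In \cite{amz} the abelian scheme is replaced by a torus $\mathbb{G}_m^g$ over the curve, and $A(U)$ by a finitely generated group of sections subject to a condition that excludes constants. The conclusion is that the union of the finite sets $\Sigma(\gamma,V)$ has bounded height. The proof uses Siegel's lemma, with Wronskians for the zero estimate. We owe to that paper the idea of applying Thue's method to this problem by differentiating along the base.

On a torus, a monomial in the coordinates of $\gamma$ satisfies a linear differential equation of order one. Differentiation therefore does not enlarge the space of auxiliary functions. In our situation the $j$-th derivative of an auxiliary section has degree of the order of $j$ in the $g$ variables $y$. Vanishing to order $T$ then imposes about $T^{g+1}$ conditions instead of about $T$. This is the source of the exponent $1/(g+1)$, and the reason why our argument does not give boundedness.

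A dynamical form of the problem is Question 1.2 of L.~DeMarco, D.~Ghioca, H.~Krieger, K.~D.~Nguyen, T.~Tucker and H.~Ye \cite{dgknty}. They observe that Silverman's theorem settles the collision of two orbits under Latt\`es maps attached to one elliptic curve. Example \ref{lattes} gives a partial result for two different curves.

Finally, a proof of Vojta's height inequality for points of bounded degree has recently been announced \cite{oai}. We do not use it, and the degree of our parameters is unrestricted.

\section{Zeros and values of rational functions} \label{gauss}

The first step bounds the heights of the zeros of a function by the heights of its values above roots of unity.

\begin{prop} \label{zerosvalues}
Let $\varphi \in F^\times$. Suppose that $h(\varphi(t')) \leq \eta$ for all but finitely many $t' \in C(\Qb)$ such that $x(t')$ is a root of unity. Then
\[ \sum_{t \in C(\Qb)} \max(0,\ord_t\varphi)\,h(t) \leq d\,(\eta+\log 2) . \]
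\end{prop}
\begin{proof}
Scale the characteristic polynomial of $\varphi$ over $\Qb(x)$ to the form $\sum_{i=0}^d a_i(x)Y^i$, with coprime $a_i \in \Qb[x]$. By Gauss's lemma, the order of $a_0$ at $\xi \in \Qb$ equals $\sum_{x(t)=\xi}\max(0,\ord_t\varphi)$. Write $a_0=a\prod_j(x-\xi_j)$ and $M_v=|a|_v\prod_j\max(1,|\xi_j|_v)$. By the product formula, the left hand side of the asserted inequality is $\sum_v\log M_v$.

Let $\zeta$ be a root of unity of large prime order $\ell$. The roots of $\sum_i a_i(\zeta)Y^i$ are the values of $\varphi$ above $\zeta$, so
\[ h(a_0(\zeta):\cdots:a_d(\zeta)) \leq d\,(\eta+\log 2) . \]
We bound this height from below. Choose polynomials $b_i$ with $\sum b_ia_i=1$, and a number field containing the $\xi_j$ and the coefficients of all $a_i$ and $b_i$. Outside a finite set of its places, independent of $\ell$, we have $\max_i|a_i(\zeta)|=1=M_v$ at all places above $v$. Let $v$ be one of the remaining finite places. For large $\ell$ the reduction of $\zeta$ differs from the reductions of the $\xi_j$, so $|a_0(\zeta)|=M_v$ at all places above $v$. If $v$ is archimedean, the function $\log\max_i|a_i|_v$ is continuous on the unit circle. Its average over the conjugates of $\zeta$ tends to its integral, which is at least $\log M_v$ by Jensen's formula. Letting $\ell \to \infty$ gives the result.
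\end{proof}

\section{The auxiliary section} \label{auxiliary}

We keep the assumptions of Section \ref{field}. We also assume that $V$ is the divisor of a section $\theta_V$ of $L$ that is non-zero on every fiber. By Noether normalization, after shrinking $U$, each non-empty $V\cap A_l$ admits a finite $U$-morphism to $\mathbb{A}^{g-1}_U$. In this section $c$ denotes various positive constants that depend only on these data. In particular they do not depend on $\gamma$, or on the integers $k,\delta,T$ below.

\begin{definition} \label{def:space}
For integers $k,\delta,T \geq 1$, let $\Sp(k,\delta,T) \subset H^0(E,p^*L^k)$ be the $\Qb$-span of the sections
\begin{equation} \label{eq:basis}
x^a\,\nabla^\alpha(\theta_0^{\beta_0}\cdots\theta_g^{\beta_g}), \qquad 0 \leq a<\delta T, \quad |\alpha| \leq T, \quad |\beta|=k .
\end{equation}
\end{definition}

The part of top degree in $y$ of $\nabla^\alpha\theta^\beta$ is $k^{|\alpha|}y^\alpha\theta^\beta$. So the $\nabla^\alpha\theta^\beta$ are linearly independent over $F$, and the sections \eqref{eq:basis} form a basis. Its cardinality is
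\begin{equation} \label{eq:q}
q=\delta T\binom{T+g}{g}\binom{k+g}{g} \geq \frac{\delta\,k^g\,T^{g+1}}{g!^2} .
\end{equation}
For $s \neq 0$ in this space, $h(s)$ is the projective height of its vector of coefficients.

For the rest of the section we fix $\gamma \in A(U)$, write $\dd=\dd_{\tg}$, and assume that
\begin{equation} \label{eq:range}
k \leq T, \qquad \delta T^{g+1} \leq n .
\end{equation}
Then $\delta T \leq n$ and $T \leq \sqrt n$, so that $T\log n \leq cn$ and $\log q \leq c\log n$.

As coordinates on $E_l$ we use a fixed finite set of generators of $\oo(U)$ containing $x$, the functions $\theta_j/\theta_l$, and the $y_{l,i}$. For a polynomial $Q$ in these coordinates, $|Q|_v$ is the maximum of the absolute values of the coefficients if $v$ is finite, and their sum if $v$ is archimedean.

\begin{prop} \label{sizes}
There are numbers $c_v \geq 1$, indexed by the places of a fixed number field and equal to $1$ for almost all $v$, with the following property. Let $b$ be one of the sections \eqref{eq:basis} and let $0 \leq j \leq T$. Then $\dd^j(b/\theta_l^k)$ is given by a polynomial $Q$ of degree at most $c\,\delta T$, of degree at most $cT$ in $y$, with
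\[ |Q|_v \leq (c_v\,n^{2\epsilon_v})^{2T} . \]
For $j=0$, the polynomial $Q$ is $x^a$ times a polynomial of degree at most $cT$ whose degree in $y$ is at most $T$.
\end{prop}
\begin{proof}
Lift the finitely many derivations $\partial_i$, $\dd_0$ and $\dd_{\tilde P_i}$ to the polynomial ring, in such a way that the $\partial_i$ send all variables to polynomials free of $y$. Lift $\dd$ by \eqref{eq:D}. We obtain $Q$ from a monomial of degree at most $k$ by applying at most $T$ operators $\partial_i+ky_{l,i}$, multiplying by $x^a$, and applying $\dd$ at most $T$ times. Each operator raises the total degree and the degree in $y$ by at most $c$, and those of the first kind raise the degree in $y$ by at most one. All degrees that occur, as well as $k$ and $\sum|n_i|$, are at most $cn$. So each operator multiplies $|\cdot|_v$ by at most $c_vn^{2\epsilon_v}$.
\end{proof}

\begin{definition}
Let $t \in U(\Qb)$. A section $s$ of $p^*L^k$ has \emph{order at least $j$ above $V_t$} if, for all $l$ and all $i<j$, the function $\dd^i(s/\theta_l^k)$ vanishes at every point of $p^{-1}(V_t)\cap E_l$.
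\end{definition}

\begin{prop} \label{construction}
There is a constant $c_0$ such that the following holds if $k \geq c_0$. For every set $\Sigma \subset U(\Qb)$ with $\delta$ elements there is a non-zero $s \in \Sp(k,\delta,T)$ that has order at least $T$ above $V_t$ for all $t \in \Sigma$, and
\[ h(s) \leq \frac{c_0}{k}\,T\sum_{t \in \Sigma}h(t)+c_0\,n . \]
\end{prop}
\begin{proof}
Fix $t \in \Sigma$, and give $V_t$ its reduced structure. We first bound the number of independent conditions at $t$. Let $\Sp_j \subset \Sp(k,\delta,T)$ be the subspace of sections of order at least $j$ above $V_t$. For $s \in \Sp_j$, Leibniz's rule shows that the restrictions of the $\theta_l^k\,\dd^j(s/\theta_l^k)$ glue to a section of $p^*L^k$ on $p^{-1}(V_t)$. It vanishes if and only if $s \in \Sp_{j+1}$. For $j<T$ it has degree at most $cT$ in $y$.

By \eqref{eq:glue} the coordinates $y$ in different charts differ by translations. So the coefficients of the part of top degree of such a section are global sections of $L^k$ on $V_t$. Filtering by the degree, we find
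\[ \dim \Sp_j/\Sp_{j+1} \leq c\,T^g\,h^0(V_t,L^k) \leq c\,T^gk^{g-1} , \]
where the second inequality is Proposition \ref{degrees}(a) for the components of $V_t$. By \eqref{eq:q} the codimension of $\Sp_T$ is at most $cq/(k\delta)$.

Next we bound the heights of the conditions. The variety $p^{-1}(V_t)\cap E_l$ is empty, or has pure dimension $2g-1$ and is finite over $\mathbb{A}^{g-1}\times\mathbb{A}^g$. Consider the points whose image has roots of unity as coordinates. They are Zariski dense. Their coordinates have height at most $c(1+h(t))$, since the $\theta_j/\theta_l$ satisfy fixed integral equations on $V\cap A_l$ over $\mathbb{A}^{g-1}_U$. Hence $\Sp_T$ is cut out by the linear forms $s \mapsto \dd^j(s/\theta_l^k)(z)$, with $j<T$ and $z$ such a point. By Proposition \ref{sizes}, those that are non-zero have height at most
\[ c\,\delta T(1+h(t))+c\,T\log n . \]
We select at most $cq/(k\delta)$ of them that still cut out $\Sp_T$.

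Doing this for all $t \in \Sigma$ gives at most $cq/k$ forms, which is at most $q/2$ if $k$ is large. Proposition \ref{siegel} yields a non-zero solution $s$ with
\[ h(s) \leq \frac{c}{k\delta}\sum_{t \in \Sigma}\bigl(\delta T(1+h(t))+T\log n\bigr)+\log q+1 . \]
The result now follows from \eqref{eq:range}.
\end{proof}

\begin{prop} \label{conclusion}
Let $\Sigma \subset \Sigma(\gamma,V)$ be finite.
\begin{enumerate}[label=(\alph*)]
\item Let $s \in \Sp(k,\delta,T)$ have order at least $T$ above $V_t$ for all $t \in \Sigma$. If $s$ does not vanish identically along $\tg$, then
\[ T\sum_{t \in \Sigma}h(t) \leq d\,h(s)+c\,kn . \]
\item If $\gamma$ is not contained in $V$, then $\sum_{t \in \Sigma}h(t) \leq cn$. This part does not require \eqref{eq:range}.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a root of unity $\omega$ such that $\theta=\sum_l\omega^l\theta_l$ vanishes at none of the points $\gamma(t)$ with $t \in \Sigma$. We may assume that $\Sigma$ is non-empty.

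For (a), let $\varphi=(s/\theta^k)\circ\tg \in F^\times$. The vector field $\dd$ restricts to $d/dx$ on $\tg(U)$, and $\tg(t) \in p^{-1}(V_t)$ for $t \in \Sigma$. So $\ord_t\varphi \geq T$ for all $t \in \Sigma$.

Normalize $s$ so that one of its coefficients is $1$, and let $\|s\|_v\geq 1$ be their largest absolute value. Let $t' \in U(\Qb)$ be such that $x(t')$ is a root of unity and $\theta(\gamma(t')) \neq 0$, and put $z=\tg(t')$. Trivialize the fiber of $p^*L$ at $z$. For a place $v$ put
\[ \Theta_v=\max_j|\theta_j(z)|_v , \qquad \Lambda_v=\Theta_v^{-1}\max_{i,j}\bigl(|\theta_j(z)|_v,|\nabla_i\theta_j(z)|_v\bigr) . \]
Then $\sum_v\log\Theta_v=h_L(z)$ and $\sum_v\log\Lambda_v=h_\infty(z)$. Given $v$, choose $l$ with $|\theta_l(z)|_v=\Theta_v$. In the chart $E_l$ we have $|\theta_j/\theta_l|_v \leq 1$ and $|y_{l,i}|_v \leq \Lambda_v$ at $z$, and $|x(t')|_v=1$. Let $u_v$ be the maximum of $1$ and the absolute values of the coordinates of $t'$. By the last assertion of Proposition \ref{sizes},
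\[ \max\bigl(|s(z)|_v,|\theta(z)|_v^k\bigr) \leq \|s\|_v\,\bigl(q(r+1)^k\bigr)^{\epsilon_v}(c_vn^{2\epsilon_v})^{2T}\,u_v^{cT}\,\Theta_v^k\,\Lambda_v^T . \]
We take logarithms and sum over $v$. As $\sum_v\log u_v \leq c$, Proposition \ref{smallvalues} and \eqref{eq:range} give
\[ h(\varphi(t')) \leq h(s)+c\,T\log n+c\,kn+c\,T\sqrt n \leq h(s)+c\,kn . \]
Now apply Proposition \ref{zerosvalues}.

For (b), take $\varphi=(\theta_V/\theta)\circ\gamma$. It vanishes on $\Sigma$, and $h(\varphi(t')) \leq cn$ by Propositions \ref{families}(a) and \ref{smallvalues}. Again Proposition \ref{zerosvalues} applies.
\end{proof}

\section{The zero estimate} \label{zero}

It remains to ensure that the auxiliary section does not vanish along $\tg$. We keep the assumptions of Section \ref{field}. The device of bounding multiplicities by choosing an equation of minimal degree is Nesterenko's \cite{nest}.

\begin{prop} \label{zeroestimate}
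For each $k \geq 1$ there is a constant $c(k) \geq 1$ with the following property. Let $\gamma \in A(U)$ and $\delta,T \geq 1$. If a non-zero element of $\Sp(k,\delta,T)$ vanishes identically along $\tg$, then
\[ \mu(\gamma) \leq c(k)\,\delta\,T^{g+1} . \]
\end{prop}
\begin{proof}
In this proof constants may depend on $k$. Write $\dd=\dd_{\tg}$, and choose $l$ such that $\Gamma=\tg(U)\cap E_l$ is non-empty. We proceed in four steps.

\smallskip
(1) \emph{A compactification.} Let $\mathcal{A}$ be the normalization of the closure of $A$ in $\PP^r\times C$, and let $L_l$ be the divisor of $\theta_l$ on $\mathcal{A}$. Let $M$ be the pullback of an effective divisor on $C$ that has support $C\setminus U$ and bounds the poles of $x$. Then $L_l$ and $M$ are nef, and $L_l+M$ is ample.

The functions of degree at most one in $y$ form an extension of $\oo_A^g$ by $\oo_A$. Now $H^1(A,\oo_A)$ is the direct limit of the groups $H^1(\mathcal{A},\oo(iM))$. So after replacing $M$ by a multiple, this extension is the restriction of an extension
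\[ 0 \to \oo(M) \to \mathcal{W} \to \oo^g \to 0 \]
on $\mathcal{A}$. The bundle $\mathcal{W}$ is nef, being an extension of nef bundles. Let $Y=\PP(\mathcal{W})$. This is a normal projective variety of dimension $2g+1$, with $Y|_U=\bar E$. The subbundle $\oo(M)$ defines a divisor $D_\infty$ extending the divisor at infinity, and $G=D_\infty+M$ represents $\oo_Y(1)$. Thus $G$ is nef, and $H=L_l+M+G$ is an ample effective divisor with support $Y\setminus E_l$. Numerically we have $M^2=0$ and $G^{g+1}=MG^g$, and hence $(G+\delta M)^{g+2}=0$. It follows that the ample divisors
\[ R_j=kH+j\,(G+\delta M) \qquad (j \geq 0) \]
satisfy
\begin{equation} \label{eq:volume}
R_j^{2g+1} \leq c\,\delta\,(j+1)^{g+1} .
\end{equation}

For an effective divisor $R$ supported on $Y\setminus E_l$ we regard $H^0(Y,R)$ as a space of functions on $E_l$. A derivation of $\oo(E_l)$ increases the order of the pole along each component of $H$ by a bounded amount. By \eqref{eq:D} there is thus an integer $c_1$, independent of $\gamma$ and $R$, with
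\begin{equation} \label{eq:raise}
\dd\,H^0(Y,R) \subset H^0(Y,R+c_1H) .
\end{equation}
The same holds for the operators $\partial_i+ky_{l,i}$. So for $s \in \Sp(k,\delta,T)$ the poles of $s/\theta_l^k$ along the components of $M$ are bounded by $kH+c\,\delta TM$. Its poles on $\bar E$ are bounded by $kL_l+TD_\infty$. Hence there is an integer $c_2\geq 1$ such that $\Sp(k,\delta,T)$ embeds in $H^0(Y,R_{c_2T})$ for all $T$. By \eqref{eq:q} we get
\begin{equation} \label{eq:lower}
h^0(Y,R_j) \geq c^{-1}\delta\,j^{g+1} \qquad (j \geq c_2) .
\end{equation}

\smallskip
(2) \emph{Multiplicities are bounded.} Let $j \geq 0$ be minimal such that a non-zero element of $H^0(Y,R_j)$ vanishes on $\Gamma$, and put $R=R_j$. By hypothesis $j \leq c_2T$. For $m \geq 1$ let $I_m$ be the space of elements of $H^0(Y,mR)$ that vanish on $\Gamma$. These spaces increase with $m$.

Let $W$ be a component of the zero scheme of $I_m$ that contains $\Gamma$. Let $w$ be its dimension, so that $1 \leq w \leq 2g$, and let $e$ be the length at its generic point. Proposition \ref{degrees}(b) and \eqref{eq:volume} give
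\begin{equation} \label{eq:degW}
e\,(R^w\cdot W) \leq c\,m^{2g}\,\delta\,(j+1)^{g+1} .
\end{equation}
We claim that $e \leq c_3m^{2g}$ for some constant integer $c_3$. Suppose first that $j>c_2$. By minimality, $H^0(Y,R_{j-1})$ injects into $H^0(W,R_{j-1})$. So \eqref{eq:lower} and Proposition \ref{degrees}(a) give
\[ c^{-1}\delta\,(j-1)^{g+1} \leq R_{j-1}^w\cdot W+w \leq (2g+1)\,R^w\cdot W , \]
and the claim follows from \eqref{eq:degW}. If $j \leq c_2$, apply Proposition \ref{degrees}(b) with $\Xi=R^{w-1}M$. As $W$ dominates $C$ we have $\Xi\cdot W \geq 1$. Hence $e \leq m^{2g}R^{2g}M=m^{2g}(kH+jG)^{2g}M$, and the claim holds again.

\smallskip
(3) \emph{An invariant component.} Put $m_0=1$ and $m_{i+1}=m_i+c_1c_3m_i^{2g}$. Let $w_i$ be the largest dimension of a component of the zero scheme of $I_{m_i}$ that contains $\Gamma$. The $w_i$ are non-increasing and lie between $1$ and $2g$, so $w_i=w_{i+1}$ for some $i<2g$. A component $W \supset \Gamma$ of dimension $w_{i+1}$ for $I_{m_{i+1}}$ is then also a component for $I_{m_i}$.

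Let $\mathfrak{p}$ be the maximal ideal of $\oo_{Y,W}$, and let $\mathfrak{q}$ be the ideal generated by $I_{m_i}$. Its colength $e$ is at most $c_3m_i^{2g}$. Since $\dd$ is tangent to $\Gamma$, it follows from \eqref{eq:raise} that $\dd^aI_{m_i} \subset I_{m_{i+1}} \subset \mathfrak{p}$ for $0 \leq a \leq e$. By Leibniz's rule $\dd^e\mathfrak{q} \subset \mathfrak{p}$. For $f \in \mathfrak{p}$ we have $f^e \in \mathfrak{q}$ and
\[ \dd^e(f^e) \equiv e!\,(\dd f)^e \pmod{\mathfrak{p}} . \]
So $\dd f \in \mathfrak{p}$, and $\dd$ is tangent to $W\cap E$. As $m_i$ is bounded and $R-H$ is nef, \eqref{eq:degW} gives
\begin{equation} \label{eq:degH}
H^w\cdot W \leq c\,\delta\,T^{g+1} .
\end{equation}

\smallskip
(4) \emph{A point of small height.} The variety $Z=(W\cap E)-\tg$ is a proper subvariety of $E$ that contains the zero section, and $\dd_0$ is tangent to it. The components of $Z_{\Fb}$ are conjugate over $F$, so each contains the origin. By Proposition \ref{horizontal}, each is mapped by $p$ into a proper abelian subvariety of $A_{\Fb}$. Therefore
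\[ \hh(p(z)) \geq \mu(\gamma) \qquad \text{for all } z \in (W\cap E)(\Fb) . \]
Intersect $W$ with $w-1$ general members of a fixed very ample multiple of $H$. The resulting curve has no component in $Y\setminus E$, and has positive degree against $M$. So it has a component $C'$ that meets $E$ and dominates $C$. This component defines a point $z \in (W\cap E)(\Fb)$ with
\[ \hh(p(z)) \leq L_l\cdot C'+c \leq c\,(H^w\cdot W) . \]
We conclude by \eqref{eq:degH}.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries} \label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The right hand side of the inequality increases with $\delta$ and is bounded below by a positive constant. We may therefore remove finitely many points from $U$. We may also replace $L$ by a power. With $U$ affine, we can then assume that $V$ is the common zero set of finitely many non-zero sections of $L$. A section $\gamma$ not contained in $V$ is not contained in the divisor of one of these. So it suffices to treat a single such divisor, and we may make the assumptions of Sections \ref{field} and \ref{auxiliary}.

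Fix an integer $k \geq 2d\,c_0$, with $c_0$ as in Proposition \ref{construction}, and let $c(k)$ be as in Proposition \ref{zeroestimate}. If $\mu(\gamma) \leq c(k)\,\delta\,k^{g+1}$, then $\mu(\gamma)/\delta$ is bounded and the theorem follows from Proposition \ref{conclusion}(b). Otherwise let $T \geq k$ be the largest integer with
\[ c(k)\,\delta\,T^{g+1}<\mu(\gamma) . \]
Then \eqref{eq:range} holds. Let $s$ be the section given by Proposition \ref{construction}. By Proposition \ref{zeroestimate} it does not vanish identically along $\tg$. Proposition \ref{conclusion}(a) and the choice of $k$ give
\[ T\sum_{t \in \Sigma}h(t) \leq d\,h(s)+c\,kn \leq \frac12\,T\sum_{t \in \Sigma}h(t)+(d\,c_0+c\,k)\,n . \]
Hence $\sum_{t \in \Sigma}h(t)=O(n/T)$. By maximality of $T$ we have $\mu(\gamma)/\delta \leq c(k)(2T)^{g+1}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
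Let $\Sigma$ be the set of $t \in \Sigma(\gamma,V)$ with $h(t) \geq \lambda$, and assume that it has $\delta \geq 1$ elements. Put $n'=1+\hh(\gamma)$. As $\mu(\gamma)=\hh(\gamma)$ we have $1+\mu(\gamma)/\delta \geq n'/\delta$, so Theorem \ref{main} gives
\begin{equation} \label{eq:count}
\delta\lambda \leq c\,n'\,(\delta/n')^{1/(g+1)} .
\end{equation}
This means that $\delta=O(n'\lambda^{-1-1/g})$, which is the first assertion. For the second we may assume that $h(t) \geq 1$. Take $\lambda=h(t)$, and note that all conjugates of $t$ over $K$ lie in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multiples}]
If $P$ is torsion, only finitely many parameters occur and there is nothing to prove. Otherwise choose $m \geq 1$ such that the Zariski closure of the group generated by $Q=mP$ is an abelian subscheme $A'$. It has no fixed part, and its relative dimension is at most $g$. Writing $N=mN'+i$ with $0 \leq i<m$, we have
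\[ \Sigma(NP,V)=\Sigma\bigl(N'Q,\,(V-iP)\cap A'\bigr) . \]
So we may assume that $\zz P$ is Zariski dense in $A_{\Fb}$.

We claim that then $\mu(P)>0$. Fix a norm on $\End(A_{\Fb})\otimes\rr$. By density, $\phi P$ is not torsion for $0 \neq \phi \in \End(A_{\Fb})$. So by the Lang--N\'eron theorem $\phi \mapsto \hh(\phi P)$ is a positive definite quadratic form on $\End(A_{\Fb})\otimes\rr$. Also $\hh(\phi z) \leq c\|\phi\|^2\hh(z)$ for all $z \in A(\Fb)$, as one sees by writing $\phi$ in a basis. Given a proper abelian subvariety $B$, choose $\phi \neq 0$ that kills $B$. For $b \in B(\Fb)$ we get
\[ c^{-1}\|\phi\|^2 \leq \hh(\phi P)=\hh(\phi(P+b)) \leq c\,\|\phi\|^2\,\hh(P+b) , \]
and the claim follows.

Thus $\mu(NP)$ and $1+\hh(NP)$ are both bounded above and below by positive multiples of $N^2$. Theorem \ref{main} now gives \eqref{eq:count} with $n'=N^2$, and we conclude as before.
\end{proof}

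\appendix

\section{Horizontal subvarieties}

The following result is known from the differential-algebraic proofs of the Mordell--Lang conjecture; see \cite{pillay}. For completeness we give a proof. It is an analytic form of the jet argument of A.~Pillay and M.~Ziegler \cite{pz}.

\begin{prop} \label{horizontal}
Assume that $A$ has no fixed part. Let $Z \subsetneq E$ be an irreducible closed subvariety that dominates $U$ and to which $\dd_0$ is tangent. Then $p$ maps each irreducible component of $Z_{\Fb}$ into a translate of a proper abelian subvariety of $A_{\Fb}$.
\end{prop}
\begin{proof}
We replace $U$ by an \'etale cover of a dense open subset, and $Z$ by a component of its pullback. In this way we may assume that all geometric fibers of $Z \to U$ are irreducible. Let $\Delta \subset U(\cc)$ be a disc. By (E3) we have $E|_\Delta=\mathbb{T}\times\Delta$ for a complex Lie group $\mathbb{T}$. The flow of $\dd_0$ preserves $Z$, so $Z_t \subset \mathbb{T}$ is independent of $t \in \Delta$.

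Let $G_t \subset E_t$ be the stabilizer of $Z_t$. It is a proper algebraic subgroup, so $B_t=p(G_t)$ is a proper algebraic subgroup of $A_t$ by (E2). For a smooth point $z$ of $Z_t$ and $\nu \geq 1$, let $J_\nu(z)$ be the ideal of $Z_t-z$ in $\oo_{E_t,0}/\mathfrak{m}^\nu$. This defines a morphism $J_\nu$ from the smooth locus of $Z_t$ to a Grassmannian. As $Z_t$ is irreducible, we have $J_\nu(z)=J_\nu(z')$ for all $\nu$ if and only if $z-z' \in G_t$. By the noetherian property, a single large $\nu$ suffices for this. So $J_\nu$ induces a birational map from $Z_t/G_t$ to the Zariski closure of its image.

The Grassmannian and the map $J_\nu$ depend only on the analytic subset $Z_t$ of $\mathbb{T}$, and hence not on $t$. So the varieties $Z_t/G_t$ for $t \in \Delta$ are all birational to one smooth projective complex variety. Let $J$ be its Albanese variety.

We have $\Hom(J,A_t)=0$ for all but countably many $t$. Indeed, the scheme of homomorphisms from $J\times U_\cc$ to $A_\cc$ is a countable union of schemes of finite type. If the assertion failed, there would be a non-zero homomorphism from $J$ to $A$ over a finite extension of $\cc(C)$. Since the trace commutes with extension of the field of constants \cite{conrad}, $A$ would have a fixed part.

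Choose $t \in \Delta\setminus U(\Qb)$ with $\Hom(J,A_t)=0$. By Poincar\'e reducibility $\Hom(J,A_t/B_t)=0$, so the map $Z_t/G_t \to A_t/B_t$ is constant. Thus $p(Z_t)$ lies in a translate of the identity component of $B_t$. As $t$ is a geometric generic point of $U$, the proposition follows.
\end{proof}

\end{document}
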